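# Negative Static Dielectric Function in the FQHE beyond the Single Mode Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static dielectric function of spin polarized Coulomb electrons in the lowest Landau level is proved to take negative values at every filling $0<\nu\le 1/3$ and $2/3\le\nu<1$. For $\nu=1/m$, with any real $m\ge3$, the exact zero temperature response of a large system obeys $1/\epsilon(k)\le 1-m^2/8$ at some wavevector with $|k|\ell\le\sqrt{30\nu}$. Negative values persist up to a temperature of order $\sqrt\nu\,e^2/\varepsilon_0\ell$. In the Single Mode Approximation (SMA) the same bound holds for every trial state whose mode energies are nonnegative. The violation of $\epsilon(k)>0$ found earlier for four Laughlin states is therefore caused neither by the SMA nor by the trial wavefunction. The method also bounds the neutral gap by $2.5\,\nu^{5/2}e^2/\varepsilon_0\ell$ for $\nu\le1/7$.

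---

The sign of the static dielectric function tells whether an electron system overscreens an external charge. In a partially filled Landau level this sign is hard to establish, because there is no small parameter and the Coulomb ground state is unknown.

Cabo and Pérez-Martínez [1] proposed $1/\epsilon(k)\ge0$ as a stability condition for a translation invariant state. They tested it on the numerical SMA polarizabilities of Girvin, MacDonald and Platzman [2]. It failed for the Laughlin states with $m=3,5,7,9$, more strongly as $m$ grew. They left two explanations open: there might be lower lying states with broken translation symmetry, or the variational calculation might need improvement.

Here the violation is proved for the exact response, at all $\nu=1/m\le1/3$. On a sufficiently large torus at zero temperature,

$$\min_{0<|k|\ell\le\sqrt{30\nu}}\ \frac1{\epsilon(k)}\ \le\ 1-\frac{m^2}{8}. \tag{1}$$

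No gap, isotropy or particular phase is assumed, and no simulation data are used. The positive temperature form is Eq. (29), and the statement for arbitrary trial states is Eq. (28).

Kirzhnits, Dolgov and Maksimov [3] explained that stability on a rigid background requires only $1/\epsilon\le1$. Cabo [4] identified $\epsilon>0$ as the condition for a freely moving background, and argued that it is also needed intrinsically. For Landau levels, the evidence for negative values includes the measured negative compressibility [5] and Hartree-Fock calculations [6]. The quantum Hall bootstrap certifies lower bounds on the energy [7], and their derivatives display negative compressibility between the fractions [8]. As noted in [8], such derivatives need not be bounds. The compressibility also says nothing about the finite wavevector response of an incompressible liquid. I know of no earlier proof of negativity for the exact projected problem.

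Several ingredients are borrowed. The constraints on the structure factor are those of Haldane and Girvin [9], which also enter [7]. The moment inequality is of Falk-Bruch type [10], and confronting it with a sum rule is the strategy of Dyson, Lieb and Simon [11]. The test functions resemble those of linear programming bounds [12]. The new ingredients are the state independent bounds (16) and (21) on the Coulomb oscillator strength.

Section 1 collects the definitions and sum rules, and Section 2 derives these two bounds. Sections 3 and 4 apply them to the SMA and to the exact response.

## 1. Stability Condition and Sum Rules

Take $N$ spin polarized electrons in the lowest Landau level of a square torus of side $L$, with a uniform neutralizing background. Lengths are measured in the magnetic length $\ell$. Energies and temperatures are measured in $e^2/\varepsilon_0\ell$, where $\varepsilon_0$ is the dielectric constant of the host. There are $M=L^2/2\pi$ flux quanta. The symbol $o(1)$ denotes an error that vanishes as $M\to\infty$ with $N/M\to\nu$, uniformly over all states.

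Wavevectors lie in $\mathcal L=(2\pi/L)\mathbb Z^2$. We write

$$x=q^2/2,\qquad \int_q F=\frac1M\sum_{q\in\mathcal L,\ q\ne0}F(q).$$

For a fixed continuous and rapidly decreasing radial function, this sum tends to $\int_0^\infty F\,dx$.

The guiding center translations obey $W_qW_p=e^{iq\wedge p/2}W_{q+p}$. With $\rho_q=\sum_iW_q^{(i)}$, the hamiltonian is, up to a constant,

$$H=\frac12\int_q u(q)\,\rho_{-q}\rho_q,\qquad u=\frac{e^{-x}}{\sqrt{2x}}. \tag{2}$$

In any pure or mixed state, define the structure factor and the oscillator strength by

$$S(k)=\frac1M\langle\rho_{-k}\rho_k\rangle\ge0,\qquad f(k)=\frac1{2M}\langle[\rho_{-k},[H,\rho_k]]\rangle .$$

The commutator $[\rho_q,\rho_k]=2i\sin(q\wedge k/2)\rho_{q+k}$ gives the formula of [2],

$$f(k)=\int_q u(q)\,(1-\cos q\wedge k)\,[S(q+k)-S(q)]. \tag{3}$$

In the Gibbs state, with weights $p_n$, the static susceptibility is

$$\chi(k)=\sum_{n,n'}\mu_{nn'},\qquad \mu_{nn'}=\frac{|\langle n'|\rho_k|n\rangle|^2}{M}\,\frac{p_n-p_{n'}}{E_{n'}-E_n}\ge0. \tag{4}$$

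The last quotient means $p_n/T$ for equal energies. There is no disconnected term, since translation invariance gives $\langle\rho_k\rangle=0$ for $0<|k|<L$. At $T=0$ we take the limit of (4), which may be infinite. The condition of [1] reads

$$\frac1{\epsilon(k)}=1-u(k)\chi(k)\ge0. \tag{5}$$

The SMA uses the mode energy $f/S$ and replaces $\chi$ by $2S^2/f$. In terms of the polarizability $\alpha$ of [1], $2uS^2/f=2\nu\alpha(k)/|k|$.

With $\omega=E_{n'}-E_n$, the Gibbs state has $S=\sum\mu\,\frac\omega2\coth\frac{\omega}{2T}$ and $2f=\sum\mu\,\omega^2$. Since $(z\coth z)^2\le1+z^2$, the Schwarz inequality yields

$$f\ge0,\qquad 2S^2\le\chi f+2T^2\chi^2 . \tag{6}$$

Particle-hole conjugation changes $H$ by a constant and preserves $S$, $f$ and $\chi$ for $0<|k|<L$. All results therefore carry over from $\nu$ to $1-\nu$.

We next need the restrictions that Fermi statistics places on $S$. Let $h_j=e^{-x}L_j(2x)$, with $L_j$ the Laguerre polynomial, and set

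$$O_j=\frac1M\sum_{q\in\mathcal L}h_j(q)\,W_q\otimes W_{-q}.$$

Up to a factor, these are Haldane's pseudopotentials. Their two standard properties hold exactly on the torus.

First, $O_j\ge0$. Indeed $h_j(q)=\langle j|\mathcal D_q|j\rangle$ for oscillator displacements obeying $\mathcal D_q\mathcal D_p=e^{-iq\wedge p}\mathcal D_{q+p}$. Hence $\mathcal D_q\otimes W_q\otimes W_{-q}$ is an ordinary unitary representation of $\mathcal L$. Its expectation in $|j\rangle\otimes|\Psi\rangle$ is a summable positive definite function, so its sum is nonnegative.

Second, $O_j$ vanishes on antisymmetric states when $j$ is even. The exchange operator is $X=M^{-1}\sum_{q\in\mathcal L/M\mathcal L}W_q\otimes W_{-q}$, and $h_j$ has Fourier eigenvalue $(-1)^j$. Poisson summation then gives $O_jX=(-1)^jO_j$.

For $c>0$, the Laguerre generating function gives

$$e^{-cx}=\frac2{c+1}\sum_j r^jh_j,\qquad r=\frac{c-1}{c+1}.$$

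This can be summed termwise over $\mathcal L$, because Cauchy's estimate gives $\sum_q|h_j|\le C_z z^{-j}$ for every $0<z<1$. Separating the one particle terms and the $q=0$ term, we obtain

$$G(c)\equiv\int_q e^{-cx}S=\frac\nu c-\nu^2+P(c)+o(1), \tag{7}$$

$$P(c)=\frac2{c+1}\sum_{j\ \rm odd}n_jr^j,\qquad n_j=\frac1M\sum_{i\ne i'}\langle O_j^{(ii')}\rangle\ge0 . \tag{8}$$

The error in (7) does not depend on the state. It tends to zero, together with its derivative, uniformly on compact intervals of $c>0$.

Thus $P\le0$ for $c\le1$, $P\ge0$ for $c\ge1$, and $(c+1)P$ is nondecreasing. In particular, up to $o(1)$,

$$\int_q e^{-x}S=\nu(1-\nu),\qquad \int_q xe^{-x}S\le\nu,\qquad G(c)\le\frac\nu c\quad(c\le1). \tag{9}$$

## 2. Bounds on the Oscillator Strength

For fixed $a\ge2$, consider the average

$$Y=\int_k w(k)f(k),\qquad w=ae^{-ax}. \tag{10}$$

By (3), $Y=\int_pK_M(p)S(p)$, where $K_M$ is the Riemann sum for

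$$K(p)=\int\frac{d^2q}{2\pi}\,[u(q)w(p-q)-u(p)w(q)]\,(1-\cos q\wedge p). \tag{11}$$

The function $(1-\cos q\wedge p)/|q|$ has $q$-gradient at most $3p^2/2$. Moreover,

$$q^2+a(p-q)^2\ge\tfrac23p^2+(a+1)\big(q-\tfrac{ap}{a+1}\big)^2 .$$

In the second term of (11), the gradient carries a factor $p^2$, which removes the singularity of $u(p)$. Hence $|K_M-K|\le C_aL^{-1}e^{-p^2/4}$. Since $G(1/2)$ is bounded by (9), replacing $K_M$ by $K$ changes $Y$ by $o(1)$.

Now write $u=\int_1^\infty e^{-sx}[2\pi(s-1)]^{-1/2}ds$. For a single Gaussian $e^{-sx}$, Eq. (11) equals

$$\frac a{a+s}\Big[e^{-\frac{as}{a+s}x}-e^{-\frac{as+1}{a+s}x}\Big]-e^{-sx}+e^{-(s+1/a)x}.$$

Taking the coefficient of $-x$ as the integration variable in each term gives

$$Y=\int\kappa(c)\,G(c)\,dc+o(1),\qquad\kappa=\kappa_1+\kappa_2, \tag{12}$$

$$\kappa_1=\frac{a\,(a-c)_+^{-1/2}}{\sqrt{2\pi(a+1)}}\Big[\big(c-\tfrac a{a+1}\big)_+^{-1/2}-(c-1)_+^{-1/2}\Big], \tag{13}$$

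$$\kappa_2=\frac1{\sqrt{2\pi}}\Big[\big(c-1-\tfrac1a\big)_+^{-1/2}-(c-1)_+^{-1/2}\Big]. \tag{14}$$

Here $z_+^{-1/2}=0$ for $z\le0$. The part $\kappa_2$ represents the term $-u\,(1-e^{-x/a})$ of $K$. Both parts are integrable, with

$$\int\kappa_1\,dc=\int\kappa_2\,dc=0,\qquad \int\frac{\kappa_1}c\,dc=-\int\frac{\kappa_2}c\,dc=\sqrt{\frac\pi2}\Big(1-\sqrt{\frac a{a+1}}\Big). \tag{15}$$

The function $\kappa_1$ is nonnegative for $c<1$ and nonpositive for $c>1$. These signs are opposite to those of $P$, so $\int\kappa_1P\,dc\le0$. For $a=2$ this gives the first bound,

$$Y\le\Big(\sqrt{\tfrac\pi2}-\sqrt{\tfrac\pi3}\Big)\nu-\int_q e^{-x}\gamma(x)S+o(1),\qquad\gamma(x)=\frac{1-e^{-x/2}}{\sqrt{2x}}. \tag{16}$$

At low filling we must keep a cancellation between $\kappa_1$ and $\kappa_2$. We will show that

$$\int_{c<a}\kappa P\,dc\le0\qquad\text{for }a\ge5. \tag{17}$$

Put

$$\eta=\frac2{a+1}\le\frac13,\qquad R=1-\eta,\qquad\delta=\frac1{2a+1}=\frac\eta{4-\eta}\le\frac1{11}.$$

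Define $\phi$ by $\phi(r)\,dr=\sqrt{4\pi}\,\kappa(c)\,dc/(c+1)$. Then

$$\phi=\sqrt{1-\delta}\,A_{\delta,1}-A_{0,1}+\big(1-\tfrac\eta2\big)\big(\sqrt{1+\delta}\,A_{-\delta,R}-A_{0,R}\big), \tag{18}$$

where $A_{s,t}=[(r-s)(t-r)]^{-1/2}$ on $(s,t)$ and is zero elsewhere. Its moments are

$$\int rA_{s,t}\,dr=\frac\pi2(s+t),\qquad\int r^3A_{s,t}\,dr=\frac\pi{16}(5t^3+3t^2s+3ts^2+5s^3).$$

By (8), it suffices to show that $\int_{-\delta}^Rr^j\phi\,dr\le0$ for every odd $j$.

The function $\phi$ is positive on $(-\delta,0)$, negative on $(0,\delta)$ and positive on $(R,1)$. On $(\delta,R)$ it changes sign once, from plus to minus, at a point $r_*$. To see this, put $\tau=c-1$ and write

$$\sqrt{2\pi}\,\tau^{3/2}\kappa=\tau\Big[\big(1-\tfrac1{a\tau}\big)^{-1/2}-1\Big]-\frac{a\,\tau}{\sqrt{(a+1)(a-c)}}\Big[1-\big(1+\tfrac1{(a+1)\tau}\big)^{-1/2}\Big]. \tag{19}$$

The first term decreases with $\tau$, because $(1-z)^{-1/2}-1$ is convex and vanishes at $z=0$. The subtracted term increases, because $1-(1+z)^{-1/2}$ is concave and vanishes at $z=0$.

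For $j=1$, extend the integral to $r=1$ and use $\sqrt{1\pm\delta}\le1\pm\delta/2$:

$$\int_{-\delta}^Rr\phi\,dr\le\int_{-\delta}^1r\phi\,dr\le\frac{\pi\delta}4\Big[1-\big(1-\tfrac\eta2\big)(1+\eta)\Big]<0 .$$

For odd $j\ge3$, the sign pattern gives

$$\int_{-\delta}^Rr^j\phi\,dr\le r_*^{\,j-3}\int_\delta^Rr^3\phi\,dr=r_*^{\,j-3}\,(I-I_0-I_1). \tag{20}$$

Here $I$, $I_0$ and $I_1$ are the integrals of $r^3\phi$ over $(-\delta,1)$, $(-\delta,\delta)$ and $(R,1)$.

For $I$, use the third moments together with $\sqrt{1-\delta}\le1-\delta/2-\delta^2/8$ and $\sqrt{1+\delta}\le1+\delta/2$:

$$\frac{16}\pi I\le\frac\delta2+1.16\,\delta^2+\big(1-\tfrac\eta2\big)\Big[-\frac\delta2(1-\eta)^2(1+5\eta)+\frac32\delta^2\Big].$$

The $\delta^2$ terms add up to at most $\frac23(4-\eta)\delta^2=\frac23\delta\eta$. Therefore

$$\frac{16}\pi I\le\delta\eta^2\Big[-\frac7{12\eta}+\frac{21}4-\frac{19}4\eta+\frac54\eta^2\Big].$$

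The bracket increases on $(0,1/3]$ and ends at $37/18$. Thus $I\le0.404\,\delta\eta^2$.

For $I_0$, Eq. (18) gives $\phi\le1.07\,(r+\delta)^{-1/2}$ on $(-\delta,0)$ and $-\phi\le2.4\,r^{-1/2}$ on $(0,\delta)$. Hence

$$-I_0\le\big(1.07\cdot\tfrac{32}{35}+2.4\cdot\tfrac27\big)\delta^{7/2}\le0.038\,\delta\eta^2 .$$

For $I_1$, note that on $(R,1)$

$$\phi=\frac{\big(1-\frac{1-r}{2ar}\big)^{-1/2}-1}{\sqrt{r(1-r)}}\ge\frac{\sqrt{1-r}}{4a\,r^{3/2}} .$$

With $r^{3/2}\ge1-\frac32(1-r)$, this gives

$$I_1\ge\frac{\eta^{3/2}(1-0.9\eta)}{6a}=\delta\eta^2\,\frac{(4-\eta)(1-0.9\eta)}{6(2-\eta)\sqrt\eta}\ge0.444\,\delta\eta^2,$$

since the last fraction decreases with $\eta$. As $0.404+0.038<0.444$, the right side of (20) is negative. This proves (17).

For $c>a$ we have $\kappa>0$ and $G(c)\le G(a)$. Equations (7), (12), (15) and (17) then give

$$Y\le\int_a^\infty\kappa(c)\Big[G(a)+\nu^2-\frac\nu c\Big]dc+o(1).$$

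Only the first term of (19) is present in this range, so $c^{3/2}\kappa$ decreases. The mean of $1/c$ with weight $\kappa$ is therefore at least its mean with weight $c^{-3/2}$, which is $1/(3a)$. Also,

$$\int_a^\infty\kappa\,dc=\sqrt{2/\pi}\,\big(\sqrt{a-1}-\sqrt{a-1-1/a}\big)\le0.452\,a^{-3/2}.$$

We arrive at the second bound, in which the bracket is positive by (7):

$$Y\le0.452\,a^{-3/2}\Big[G(a)+\nu^2-\frac\nu{3a}\Big]+o(1),\qquad a\ge5 . \tag{21}$$

## 3. Analysis of the SMA

Let $\nu=1/m$ with real $m\ge3$, and let $\Omega$ be the set $0<k^2\le30\nu$. We will find $a$, a number $D>0$ and a function $\Phi(x)$, nonpositive for $q^2\ge30\nu$, such that every state obeys

$$\int_q\Phi S\ge Y+D-o(1), \tag{22}$$

and such that

$$\frac{4D}J>\frac{m^2}8,\qquad J=\int_0^\infty\frac{\Phi_+^2}{2wu}\,dx,\qquad \Phi_+=\max(\Phi,0). \tag{23}$$

**The range $3\le m\le5$.** Choose $a=2$ and

$$\Phi=e^{-x}\,[\,b(3-x)+\gamma(3)-\gamma(x)\,],\qquad b\ge0.02, \tag{24}$$

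where $\gamma(3)=0.3171558\ldots$ Equations (9) and (16) give (22) with

$$D=\nu\,[\,0.08716+2b-(0.31716+3b)\,\nu\,]. \tag{25}$$

To check the sign of $\Phi$, note that $-\gamma'=[1-(1+x)e^{-x/2}](2x)^{-3/2}$. For $x\ge7$ this is at most $14^{-3/2}<0.02$. On $[3,7]$, convexity gives $(1+x)e^{-x/2}\ge e^{-3/2}(7-x)$, and the resulting bound on $-\gamma'$ increases to $14^{-3/2}$. Hence $\Phi\le0$ for $q^2\ge6$, and $6\le30\nu$.

Replacing $\Phi_+^2$ by $\Phi^2$ on $[0,3]$ and writing $g=\gamma(3)+b(3-x)$, we get

$$4J\le\int_0^3\Big[g^2\sqrt{2x}\,e^x-2g\,(e^x-e^{x/2})+\frac{(e^{x/2}-1)^2}{\sqrt{2x}}\Big]dx .$$

The integrals follow from integration by parts and the series

$$\int_0^3\frac{e^{\sigma x}}{\sqrt{2x}}\,dx=\sqrt6\sum_{n\ge0}\frac{(3\sigma)^n}{n!\,(2n+1)}.$$

Their values are

$$\int_0^3(3-x)^n\sqrt{2x}\,e^xdx=38.85705,\ \ 27.25878,\ \ 33.35215\qquad(n=0,1,2),$$

$$\int_0^3(3-x)^n(e^x-e^{x/2})\,dx=12.12216,\ \ 8.15878\qquad(n=0,1),$$

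$$\int_0^3(e^{x/2}-1)^2(2x)^{-1/2}dx=3.79706 .$$

Thus $4J\le33.353\,b^2+0.9731\,b+0.0164$, which leads to the following values.

| $b$ | $m$ | $D\ge$ | $J\le$ | $4D/J\ge$ | $m^2/8$ |
|---|---|---|---|---|---|
| 0.055 | 3 | 0.01214 | 0.04271 | 1.136 | 1.125 |
| 0.055 | 7/2 | 0.01697 | 0.04271 | 1.58 | 1.53125 |
| 0.02 | 7/2 | 0.00554 | 0.01231 | 1.80 | 1.53125 |
| 0.02 | 5 | 0.01034 | 0.01231 | 3.35 | 3.125 |

At fixed $b$, the function $4D/J-1/(8\nu^2)$ is concave in $\nu$. The endpoint values therefore establish (23) on both $[3,7/2]$ and $[7/2,5]$.

**The range $m\ge5$.** Choose $a=m$, put $y=mx$ and $B=0.452\,m^{-3/2}$, and take

$$\Phi=B\Big[e^{-y}+\tfrac14(8-y)e^{-2y/5}\Big].$$

This is negative for $y\ge9$, that is, for $q^2\ge18\nu$. At $c=2m/5$ we have $P\ge0$ and $P'\ge-P/(c+1)$, so $8P+mP'\ge0$. By (7),

$$\int_q(8-y)e^{-2y/5}S=8G(c)+mG'(c)\ge\tfrac{23}4\nu^2-o(1). \tag{26}$$

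Together with (21), this gives (22) with $D=(\frac{23}{16}-\frac23)B\nu^2=\frac{37}{48}B\nu^2$.

Since $(m+1)x\le6y/5$,

$$J\le\frac{B^2}{\sqrt2\,m^{5/2}}\int_0^\infty\sqrt y\,\Big[e^{-2y/5}+\tfrac14(8-y)_+e^{y/5}\Big]^2dy .$$

The two integrals needed are

$$\int_0^\infty\sqrt y\,e^{-4y/5}dy<1.24,\qquad\int_0^8\sqrt y\,(8-y)^2e^{2y/5}dy=\tfrac{16}{105}\,8^{7/2}\,{}_1F_1\big(\tfrac32;\tfrac92;\tfrac{16}5\big)<803 .$$

By the triangle inequality, the integral in $J$ is below $(\sqrt{1.24}+\frac14\sqrt{803})^2<68$. Hence $4D/J>0.141\,m^2$, and (23) holds again.

In both ranges, set $Z=\int_{k\in\Omega}2wuS^2$. Because $S\ge0$ and $\Phi\le0$ outside $\Omega$, the Schwarz inequality applied to (22) gives

$$Y+D\le\sqrt{JZ}. \tag{27}$$

The $o(1)$ errors have been absorbed into $D$ and $J$. For large $M$ this preserves the strict inequality (23).

If $f\ge0$ everywhere, then $Z\ge(Y+D)^2/J>\frac{m^2}8Y\ge\frac{m^2}8\int_{k\in\Omega}wf$. This proves the first result. *For $m\ge3$ and sufficiently large $M$, every state either has a negative SMA mode energy, or satisfies*

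$$2u(k)S(k)^2>\frac{m^2}8\,f(k),\quad\text{that is,}\quad\nu\alpha(k)>\frac{m^2}8\cdot\frac{|k|}2,\quad\text{for some }k\in\Omega . \tag{28}$$

The SMA condition of [1] is $\nu\alpha\le|k|/2$. No choice of trial wavefunction can meet it while keeping the mode energies nonnegative.

## 4. Analysis of the Exact Response

Consider now the Gibbs state, and let $\lambda=\max_\Omega u\chi=1-\min_\Omega(1/\epsilon)$. By (6), $Y\ge0$ and

$$Z\le\lambda Y+2T^2\lambda^2U,\qquad U=\int_{k\in\Omega}\frac wu\le\sqrt{\frac\pi2}\,\frac a{(a-1)^{3/2}}+o(1).$$

Insert this in the square of (27) and divide by $(Y+D)^2$. Since $(Y+D)^2\ge\max(4DY,D^2)$,

$$1\le\frac J{4D}\,\lambda+\frac{2JU}{D^2}\,T^2\lambda^2 .$$

For $a=2$ we have $U<2.51$. The table and the concavity of $D$ give $2JU/D^2<1500$ on $3\le m\le7/2$, and $2JU/D^2<2050$ on $7/2\le m\le5$. For $m\ge5$ we have $U<1.76\,m^{-1/2}$ and $D>0.348\,m^{-7/2}$, so (23) gives $2JU/D^2<330\,m$. In every case the coefficient is below $625\,m$.

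This proves the main result. *For each $0<\nu\le1/3$ and all sufficiently large $M$, the exact response at every $T>0$ obeys*

$$8\nu^2\lambda+\frac{625\,T^2}{\nu}\,\lambda^2\ge1 . \tag{29}$$

The required size does not depend on $T$, so letting $T\to0$ gives (1). It also follows that $\lambda\ge(8\nu^2+25T/\sqrt\nu)^{-1}$, and that $1/\epsilon$ is negative somewhere in $\Omega$ whenever

$$T<\tfrac1{25}\sqrt{\nu(1-8\nu^2)} . \tag{30}$$

The bound (21) also limits the neutral gap. Let $N/M=\nu\le1/7$ and choose $a=5m/7$. Then $G(a)\ge\frac25\nu^2-o(1)$ and $\nu^2-\nu/(3a)=\frac8{15}\nu^2$, so

$$\frac{\int_kwf}{\int_kwS}\le\frac73\cdot0.452\,a^{-5/2}+o(1)<2.45\,\nu^{5/2}.$$

By (9), restricting the denominator to a large disk, independent of $M$, changes it arbitrarily little. In a ground state $\Psi$ we have $f\ge0$, and $f/S$ is the mean excitation energy of $\rho_{\pm k}\Psi$. Hence, for some $k\ne0$ in that disk,

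$$\frac{\langle\rho_k\Psi|H-E_0|\rho_k\Psi\rangle}{\|\rho_k\Psi\|^2}<2.5\,\nu^{5/2}. \tag{31}$$

If $Q$ is the denominator of $\nu$, choose $\Psi$ as an eigenvector of the commuting translations $\prod_iW_p^{(i)}$, $p\in Q\mathcal L$. For $0<|k|<L/Q$, the state $\rho_k\Psi$ has different eigenvalues. It is thus orthogonal to $\Psi$ and to its center of mass partners, and (31) bounds the gap above them. The exponent agrees with Halperin's estimate for quasiparticle energies [13].

At low filling the negative sign survives finite layer thickness, and it also occurs in any fixed higher Landau level. Suppose only that $|q|u(q)\to1$ as $q\to0$ and that $0\le u\le Ce^{-q^2/4}/|q|$. For $|k|\le1$, Eqs. (3) and (9) give $f(k)\le C'k^2G(1/4)\le C''\nu k^2$. Equation (26) does not involve $u$, and it forces $S(k)\ge\nu/4$ for some $k^2\le16\nu$. At that wavevector and $T=0$, Eq. (6) gives $u\chi\ge{\rm const}\cdot\nu^{-1/2}$, which exceeds one for small $\nu$.

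To summarize, the violation observed in [1] is an exact property of the projected Coulomb problem, and $\max u\chi$ grows at least as $m^2$. A better treatment of the excitations cannot remove it. Nor is it evidence that some state lies below the Laughlin state, since the exact energy minimizer violates the condition too.

Its physical meaning concerns the background. The quadratic cost of a background density wave is proportional to $v(k)/\epsilon(k)$, with $v=2\pi/|k|$. A freely deformable uniform background is therefore unstable at all these fillings. To remain locally stable at $T=0$, it needs a stiffness of its own of at least $(m^2/8-1)\,v(k)$ at some $k\in\Omega$.

The constants are not optimal, and Landau level mixing has been neglected. With $b=0.055$, Eq. (25) still gives $4D/J>1$ up to $\nu=0.34$, so at $T=0$ the negative sign extends slightly past $1/3$. The range $0.34<\nu<0.66$ is not covered by this proof and remains open.

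## References

1. A. Cabo and A. Pérez-Martínez, Phys. Lett. A **222** (1996) 263; arXiv:cond-mat/9606072.
2. S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B **33** (1986) 2481.
3. D. A. Kirzhnits, Sov. Phys. Usp. **19** (1976) 530; O. V. Dolgov, D. A. Kirzhnits and E. G. Maksimov, Rev. Mod. Phys. **53** (1981) 81.
4. A. Cabo Montes de Oca, arXiv:cond-mat/9807171.
5. J. P. Eisenstein, L. N. Pfeiffer and K. W. West, Phys. Rev. Lett. **68** (1992) 674.
6. S. Das Sarma, arXiv:2611.01899.
7. Q. Gao, R. A. Lanzetta, P. Ledwith, J. Wang and E. Khalaf, Phys. Rev. X **15** (2025) 031034; Q. Gao and T. Wang, arXiv:2610.21317.
8. Q. Gao and T. Wang, arXiv:2612.13837.
9. F. D. M. Haldane, Phys. Rev. Lett. **51** (1983) 605, and arXiv:1112.0990; S. M. Girvin, Phys. Rev. B **30** (1984) 558.
10. H. Falk and L. W. Bruch, Phys. Rev. **180** (1969) 442.
11. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18** (1978) 335.
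12. H. Cohn and N. Elkies, Ann. of Math. **157** (2003) 689.
13. B. I. Halperin, Phys. Rev. Lett. **52** (1984) 1583.
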